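\documentclass[12pt,a4paper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Global Solutions with Large Data for the Inviscid Resistive
MHD Equations in a Strong Magnetic Field on $\R^2$ and $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

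\begin{abstract}
For the incompressible magnetohydrodynamic (MHD) equations with magnetic
diffusion and no viscosity, we prove that a sufficiently strong uniform field
gives global smooth solutions and algebraic decay for localized,
reflection-symmetric data of arbitrary size. The result holds on $\R^2$, and on
$\R^3$ for axisymmetric flows with swirl. As the field grows, the solution
converges, uniformly in time, to two Alfv\'en waves that diffuse with half the
resistivity. We also obtain a stability threshold that is independent of the
field strength. The proofs rest on a weighted inequality for odd functions,
anisotropic energy estimates with a cancellation for the swirl, and the
separation of the two waves.
\end{abstract}

\section{Introduction}

A uniform magnetic field stabilizes a conducting fluid by carrying
perturbations away as two families of Alfv\'en waves. For ideal MHD, Bardos,
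Sulem and Sulem \cite{BSS} showed that localized data of any size give global
smooth solutions once the field is strong enough. Results of this type are known
when the viscosity and the resistivity are equal or nearly equal
\cite{CL,HXY,WZ17}, and, in various domains, when only viscosity is present
\cite{Zhang,JJ}. We ask whether a strong field has the same effect on a fluid
that has resistivity but no viscosity.

Let $n\in\{2,3\}$, write the points of $\R^n$ as $(x,y)\in\R^{n-1}\times\R$,
and let $e_n$ be the vertical unit vector. If the velocity is $u$ and the
magnetic field is $\beta e_n+b$, the equations are
\begin{equation}\label{eq:MHD}
\left\{
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla p=\beta\partial_yb+b\cdot\nabla b,\\
&\partial_tb+u\cdot\nabla b-\eta\Delta b=\beta\partial_yu+b\cdot\nabla u,\\
&\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{aligned}
\right.
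\end{equation}
Here $p$ is the total pressure and $\eta>0$ is the resistivity. We put
$U=(u,b)$. The substitution $U(t)=\eta\widetilde U(\eta t)$ replaces
$(\eta,\beta)$ by $(1,\beta/\eta)$, so we assume $\eta=1$ from now on.

In two dimensions, large solutions are global if $-\Delta$ is replaced by
$(-\Delta)^s$ with $s>1$ \cite{CWY}. For $s=1$ this is a long-standing open
problem. Most of the small-data theory concerns periodic domains. Zhou and Zhu
\cite{ZZ} proved stability of a uniform field on $\mathbb T^2$ under a
reflection symmetry, and Wei and Zhang \cite{WZ20} treated small magnetic
fields of mean zero. For Diophantine background fields and for other symmetry
classes, see \cite{CZZ,Zhai,JXY}. These works use the discreteness of the
frequencies. The problem on $\R^2$ near a uniform field was studied by Ji and
Wu \cite{JW}; see also the discussion in \cite{Zhai}. On $\R^3$, Lei \cite{Lei}
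and Hassainia \cite{Has} constructed large axisymmetric solutions with a
swirl-free velocity and a purely azimuthal magnetic field, a class that
excludes an axial applied field. Recently, Wu, Yan, Zhu and Zhu \cite{WYZZ}
obtained large solutions on $\R^2$ in a strong field when viscosity and
resistivity both act in one direction. We know of no published theorem that
gives large solutions of \eqref{eq:MHD} in a strong field on the whole space,
or global solutions with swirl near a uniform field on $\R^3$.

The obstruction can be seen in the linearized equations. At the frequency
$\xi=(k,\ell)$ dual to $(x,y)$, the eigenvalues solve
\[
\lambda^2+|\xi|^2\lambda+\beta^2\ell^2=0.
\]
For $\beta|\ell|\gg|\xi|^2$ they describe damped Alfv\'en waves. For
$\beta|\ell|\ll|\xi|^2$ the waves disappear, and one eigenvalue is close to
$-\beta^2\ell^2/|\xi|^2$. However large $\beta$ is, there is therefore a slow
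part of the flow that does not propagate and is damped only through its
vertical derivatives. For $n=2$, the $H^N$ energy identity contains the term
\[
\int\partial_xu^1|\partial_x^Nu^2|^2=-\int\partial_yu^2|\partial_x^Nu^2|^2,
\]
and the last factor is not damped. One thus needs
$\partial_yu\in L^1_tL^\infty$. Without a cancellation at $\ell=0$, the slow
part of $\partial_yu$ decays only like
$\int|\ell|e^{-t\beta^2\ell^2/|\xi|^2}d\ell$, that is, like $1/t$.

Paicu and Zhu \cite{PZ} overcame a similar obstruction for the planar
Navier--Stokes equations with only vertical viscosity. Their idea is that
oddness in $y$, together with a polynomial weight in $y$, raises the decay rate
above the threshold required by an anisotropic energy estimate. We apply this
idea to the slow part of \eqref{eq:MHD}.

We call a divergence free pair $U=(u,b)$ \emph{symmetric} in the following
cases. For $n=2$, we require that
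\begin{equation}\label{eq:sym2}
u^1,\ b^2\ \text{are even in }y,\qquad u^2,\ b^1\ \text{are odd in }y.
\end{equation}
For $n=3$, we require that $u$ and $b$ be axisymmetric about the vertical axis
and that their cylindrical components satisfy
\begin{equation}\label{eq:sym3}
u^r,\ b^\varphi,\ b^3\ \text{are even in }y,\qquad
u^\varphi,\ u^3,\ b^r\ \text{are odd in }y.
\end{equation}
The velocity in \eqref{eq:sym3} has the symmetry of the Luo--Hou blow-up
scenario for the Euler equations \cite{LH}. For an integer $N\geq30$, set
\begin{equation}\label{eq:theta}
\theta=\frac5{4(N+1)}<\frac1{24},\qquad \gamma=\frac76-3\theta>1+\theta.
\end{equation}
Our main result is as follows.

\begin{theorem}[Large data in a strong field]\label{thm:large}
Let $n\in\{2,3\}$, $N\geq30$ and $M\geq1$. There are constants $\beta_0$ and
$C_M$, depending only on $M$ and $N$, with the following property. If $U_0$ is
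symmetric,
\begin{equation}\label{eq:large-data}
\|U_0\|_{H^{N+1}}+\|U_0\|_{\dot H^{-3/2}}+\|yU_0\|_{H^1}\leq M,
\end{equation}
and $\beta\geq\beta_0$, then \eqref{eq:MHD} has a unique global solution in
$C([0,\infty);H^{N+1}(\R^n))$. For all $t\geq0$, it satisfies
$\|U(t)\|_{H^N}\leq M+1$ and
\begin{equation}\label{eq:decay}
(1+t)^{\frac12-\theta}\|U(t)\|_{L^2}
+(1+t)^{\frac34-\frac52\theta}\|U(t)\|_{L^\infty}
+(1+t)^{\gamma}\|\partial_yU(t)\|_{L^\infty}\leq C_M.
\end{equation}
Moreover, uniformly over such data,
\begin{equation}\label{eq:limit}
\lim_{\beta\to\infty}\ \sup_{t\geq0}
\Bigl\|(u\pm b)(t,x,y)
-\bigl(e^{\frac t2\Delta}(u_0\pm b_0)\bigr)(x,y\pm\beta t)\Bigr\|_{H^N}=0.
\end{equation}
\end{theorem}

Every divergence free Schwartz field has mean zero, and so satisfies
\eqref{eq:large-data} for some $M$. On a half-plane with an impermeable wall
and a normal magnetic field, no symmetry has to be assumed.

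\begin{corollary}[The upper half-plane]\label{cor:half}
Consider \eqref{eq:MHD} on $\R^2_+=\R\times(0,\infty)$ with $u^2=b^1=0$ on
$y=0$. Let $u_0,b_0\in C_c^\infty(\R^2_+)$ be arbitrary divergence free fields.
For all sufficiently large $\beta$ there is a global smooth solution. It is
bounded in $H^N(\R^2_+)$ and satisfies \eqref{eq:decay}.
\end{corollary}

\begin{remark}\label{rem:scaling}
Theorem~\ref{thm:large} is not a rescaled small-data theorem. The scaling that
makes $\beta=\eta=1$ turns the data into $\beta^{-1}U_0(x/\beta,y/\beta)$. Their
$L^2$ norm is $\beta^{n/2-1}\|U_0\|_{L^2}$, and their weighted norms diverge as
$\beta\to\infty$.
\end{remark}

\begin{remark}[Comparison with the Euler equations]
If $\beta=0$ and $b_0=0$, then $u$ solves the Euler equations. Choi and Jeong
\cite{CJ} found axisymmetric Euler flows, with smooth compactly supported
vorticity that is odd in $y$, whose Sobolev norms are unbounded in time. Their
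data satisfy \eqref{eq:sym3} and \eqref{eq:large-data}. The same data give
bounded, decaying solutions in a strong field.
\end{remark}

\begin{remark}
The symmetry is essential to our proof, and we make no claim for general data.
In three dimensions we use both parts of it: the reflection $y\mapsto-y$ alone
does not remove the vertical mean of the vertical vorticity. The value $N=30$
has not been optimized.
\end{remark}

Theorem~\ref{thm:large} rests on a stability result that is uniform in $\beta$.
Since Alfv\'en waves travel a distance $\beta t$, the vertical weight has to be
measured in units of $\beta$. Define
\begin{equation}\label{eq:X}
\|U\|_{X_\beta}=\|U\|_{H^N}+\|U\|_{\dot H^{-4/3}}
+\beta^{-1}\|y\nabla U\|_{L^2}
+\beta^{-1}\bigl\||\partial_y|^{-1}u\bigr\|_{L^2}.
\end{equation}
For symmetric fields, the last norm is at most
$2\|yu\|_{L^2}+\|u\|_{\dot H^{-1}}$; see \eqref{eq:Hardy-P}.

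\begin{theorem}[Stability uniformly in the field]\label{thm:small}
Let $n\in\{2,3\}$ and $N\geq30$. There are constants $\varepsilon_N>0$ and
$C_N$, depending only on $N$, with the following property. If $\beta\geq1$,
$U_0$ is symmetric and $\|U_0\|_{X_\beta}\leq\varepsilon\leq\varepsilon_N$,
then \eqref{eq:MHD} has a unique global solution in
$C([0,\infty);H^N(\R^n))$. It satisfies
\begin{equation}\label{eq:small-energy}
\sup_{t\geq0}\|U(t)\|_{H^N}^2
+\int_0^\infty\bigl(\|\nabla b\|_{H^N}^2+\|\partial_yu\|_{H^{N-1}}^2\bigr)dt
\leq C_N\varepsilon^2,
\end{equation}
and \eqref{eq:decay} holds with $C_N\varepsilon$ in place of $C_M$.
\end{theorem}

The weight in \cite{PZ} expands at the heat scale. It does not fit
\eqref{eq:MHD}, because the effective diffusivity $\beta^2/|\xi|^2$ depends on
the frequency and the waves leave the heat scale. We use instead the fixed
weight $y$ and Hardy's inequality in the variable $\ell$, which is the form of
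the odd-function inequality used for velocity decay in \cite{PZ}. In three
dimensions the swirl does not decay integrably. We show that its contribution
to the energy either vanishes or comes with a vertical derivative or a radial
component, and that the centrifugal force is a gradient up to a vertical
derivative.

Several other tools are classical. The damping of $\partial_yu$ is recovered by
a compensating functional of Shizuta--Kawashima type \cite{SK}, as is customary
for MHD; see for instance \cite{RWXZ,ZZ}. The separation of the Els\"asser
waves is the mechanism of \cite{BSS}. Using a fast linear motion to reduce a
large-data problem to a perturbative one is familiar from rotating fluids
\cite{CDGG}.

Section~\ref{sec:small} proves Theorem~\ref{thm:small}. It begins with the
energy estimate, continues with the weighted and decay estimates, and ends with
the linear bounds. Section~\ref{sec:large} shows that in a strong field a large
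solution becomes small in $X_\beta$ at a time independent of $\beta$. This
gives Theorem~\ref{thm:large} and its corollary.

Norms and integrals are over $\R^n$ unless stated otherwise, and $\|\cdot\|$ is
the $L^2$ norm. We write $\|f\|_{H^s}^2=\sum_{j\leq s}\|\nabla^jf\|^2$, where
$\nabla^jf$ is the full tensor of derivatives of order $j$. Also
$\jb t=1+t$, $\jb\xi=(1+|\xi|^2)^{1/2}$, the Fourier transform is unitary, and
$\PP$ is the Leray projection. The constants $C$ and $c$ depend at most on $N$.
In particular, they never depend on $\beta\geq1$.

\section{Stability and decay for small data}\label{sec:small}

We first reduce the $H^N$ bound to decay estimates for low-order norms. A
weighted estimate and the oddness of the nonlinear terms then provide this
decay. We write \eqref{eq:MHD} as
\begin{equation}\label{eq:F}
\begin{aligned}
\partial_tu-\beta\partial_yb&=F_1:=\PP(b\cdot\nabla b-u\cdot\nabla u),\\
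\partial_tb-\Delta b-\beta\partial_yu&=F_2:=b\cdot\nabla u-u\cdot\nabla b,
\end{aligned}
\end{equation}
and put $F=(F_1,F_2)$.

The local theory is given by the usual energy method \cite[Chapter~3]{MB},
because the terms with $\beta$ are skew-symmetric and $\Delta b$ is dissipative.
For divergence free data in $H^s$, $s\geq3$, there is a unique maximal solution
in $C([0,T^*);H^s)$. It obeys
\begin{equation}\label{eq:local}
\|U(t)\|_{H^s}\leq\|U_0\|_{H^s}
\exp\Bigl(C\int_0^t\|\nabla U\|_{L^\infty}\,d\tau\Bigr),
\end{equation}
and $T^*<\infty$ only if the integral diverges at $T^*$. Top-order energy
inequalities are justified by mollification.

Let $\mathcal R=\operatorname{diag}(1,-1)$ for $n=2$ and
$\mathcal R=\operatorname{diag}(1,-1,-1)$ for $n=3$. The equations are invariant
under rotations about the vertical axis and under
$(u,b)\mapsto(\mathcal Ru\circ\mathcal R,-\mathcal Rb\circ\mathcal R)$. By
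uniqueness, symmetric data have symmetric solutions.

\subsection{The \texorpdfstring{$H^N$}{HN} energy estimate and bootstrap}
\label{subsec:energy}

We split an axisymmetric field on $\R^3$ as
\[
f=f_\rad+f_\sw+f_\ver=f^re_r+f^\varphi e_\varphi+f^3e_3.
\]
On $\R^2$ we put $f_\rad=f^1e_1$, $f_\sw=0$ and $f_\ver=f^2e_2$. For each $y$,
the field $f_\rad$ is curl free in $x$ and $f_\sw$ is divergence free in $x$.
Hence the Fourier transforms of the three parts are the orthogonal projections
of $\widehat f$ onto $(k,0)$, $(k^\perp,0)$ and $e_n$. These projections commute
with derivatives and with multiplication by functions of $y$.

If $f$ is divergence free, then
$|k||\widehat{f_\rad}|=|\ell||\widehat{f_\ver}|$. This gives the first of the
two bounds
\begin{equation}\label{eq:radial}
|\widehat{f_\rad}|\leq\frac{|\ell|}{|\xi|}|\widehat f|
\quad\text{if }\nabla\cdot f=0,\qquad
|\widehat{\PP g_\rad}|\leq\frac{|\ell|}{|\xi|}|\widehat g|.
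\end{equation}
The second holds for every axisymmetric $g$, because $\widehat{g_\rad}$ is
parallel to $(k,0)$.

For $j=0,1$, define
\[
\|f\|_{A^j}=\int\jb\xi^j|\widehat f|\,d\xi,\qquad
\|f\|_G=\int\frac{|\ell|}{|\xi|}\jb\xi|\widehat f|\,d\xi
+\int_\R|\ell|\,\|\widehat f(\cdot,\ell)\|_{L^2_k}\,d\ell .
\]
Both are bounded by $C\|f\|_{H^3}$, and neither increases when $f$ is replaced
by one of its three parts. By \eqref{eq:radial}, for $f\in\{u,b\}$ and $j\geq1$,
\begin{equation}\label{eq:good}
\begin{gathered}
\|f_\rad\|_{W^{1,\infty}}+\|\partial_yf\|_{L^\infty}
+\sup_y\|\partial_yf(\cdot,y)\|_{L^2_x}\leq C\|f\|_G,\\
\|\nabla^jf_\rad\|\leq\|\nabla^{j-1}\partial_yf\|.
\end{gathered}
\end{equation}

For $T<T^*$, let
\begin{equation}\label{eq:B}
\mathcal B=\mathcal B(T)=\sup_{0\leq t\leq T}\Bigl\{\jb t^\gamma\|U\|_G
+\sum_{j=0}^1\Bigl(\jb t^{\frac12-(1+j)\theta}\|U\|_{H^j}
+\jb t^{\frac34-(\frac52+j)\theta}\|U\|_{A^j}\Bigr)\Bigr\}.
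\end{equation}
This is a continuous function of $T$, and $\mathcal B(0)\leq C\varepsilon$. We
assume from now on that $\mathcal B\leq1$ and $\varepsilon\leq1$. It suffices to
prove that
\begin{equation}\label{eq:energy-goal}
\sup_{t\leq T}\|U\|_{H^N}^2+\int_0^T\mathcal D\,dt\leq C\varepsilon^2,\qquad
\mathcal D=\|\nabla b\|_{H^N}^2+\|\partial_yu\|_{H^{N-1}}^2,
\end{equation}
and
\begin{equation}\label{eq:decay-goal}
\mathcal B\leq C(\varepsilon+\mathcal B^2).
\end{equation}
Indeed, for small $\varepsilon$, continuity and \eqref{eq:decay-goal} then give
$\mathcal B(T)\leq C\varepsilon$ for all $T<T^*$. By \eqref{eq:energy-goal},
$T^*=\infty$, and Theorem~\ref{thm:small} follows.

We begin with \eqref{eq:energy-goal}. For $j\geq1$ and a bounded weight $w(y)$,
set
\[
\mathcal T^w_j(f,g,h)=\int w^2
\bigl[\nabla^j(f\cdot\nabla g)-f\cdot\nabla\nabla^jg\bigr]:\nabla^jh .
\]
The swirl satisfies the cancellation
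\begin{equation}\label{eq:null}
\mathcal T^w_j(f_\sw,\,g_\sw+g_\ver,\,h_\sw+h_\ver)=0.
\end{equation}
To see this, note first that a swirl field has only horizontal Cartesian
components. The two terms that pair a swirl field with a vertical field in the
last two slots therefore vanish pointwise. Next let
$\Sigma=\operatorname{diag}(1,-1,1)$. The map $f\mapsto\Sigma f\circ\Sigma$,
applied to all three arguments, leaves $\mathcal T_j^w$ unchanged. It fixes
axisymmetric vertical fields and changes the sign of swirl fields. Each of the
two remaining terms contains an odd number of swirl fields, so it equals its own
negative. This proves \eqref{eq:null}.

Now let $f,g,h\in\{u,b\}$, and expand each of them into its three parts. By
\eqref{eq:null}, every nonzero term of $\mathcal T_j^w(f,g,h)$ contains a radial
part, or has $f_\ver$ in the first slot. In the second case $f_\ver\cdot\nabla=
f^n\partial_y$, so $g$ enters only through $\partial_yg$. We use the commutator
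estimate
\[
\|\nabla^j(\phi\psi)-\phi\nabla^j\psi\|
\leq C\bigl(\|\nabla\phi\|_{L^\infty}\|\nabla^{j-1}\psi\|
+\|\nabla^j\phi\|\|\psi\|_{L^\infty}\bigr).
\]
In each resulting product, the distinguished factor is measured either in
$L^\infty$ or in $L^2$, and \eqref{eq:good} applies in both cases. Hence, for
$1\leq j\leq N$,
\begin{equation}\label{eq:T-high}
|\mathcal T_j^1(f,g,h)|\leq C\|U\|_G\|U\|_{H^N}^2
+C\|U\|_{A^1}\|U\|_{H^N}\|\partial_yU\|_{H^{N-1}}.
\end{equation}
For $j=1$ the integrand is a product of three first derivatives. Placing the
distinguished one in $L^\infty$, we also obtain
\begin{equation}\label{eq:T-weight}
|\mathcal T_1^w(f,g,h)|\leq C\|U\|_G\|w\nabla U\|^2.
\end{equation}

The energy identity of order $j$ is
\[
\frac12\frac d{dt}\|\nabla^jU\|^2+\|\nabla^{j+1}b\|^2
=-\mathcal T_j^1(u,u,u)+\mathcal T_j^1(b,b,u)
-\mathcal T_j^1(u,b,b)+\mathcal T_j^1(b,u,b),
\]
with zero right-hand side for $j=0$. By \eqref{eq:T-high},
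\begin{equation}\label{eq:HN}
\frac d{dt}\|U\|_{H^N}^2+2\|\nabla b\|_{H^N}^2
\leq C\|U\|_G\|U\|_{H^N}^2+C\|U\|_{A^1}\|U\|_{H^N}\mathcal D^{\frac12}.
\end{equation}
To recover the damping of $\partial_yu$, let
$I=\beta^{-1}(b,\partial_yu)_{H^{N-1}}$. From \eqref{eq:F},
\begin{align*}
\frac{dI}{dt}&=\|\partial_yu\|_{H^{N-1}}^2-\|\partial_yb\|_{H^{N-1}}^2
+\beta^{-1}(\Delta b+F_2,\partial_yu)_{H^{N-1}}
-\beta^{-1}(\partial_yb,F_1)_{H^{N-1}}\\
&\geq\frac12\|\partial_yu\|_{H^{N-1}}^2-C\|\nabla b\|_{H^N}^2
-C\|U\|_{L^\infty}^2\|U\|_{H^N}^2.
\end{align*}
Here we used $\beta\geq1$ and
$\|F\|_{H^{N-1}}\leq C\|U\otimes U\|_{H^N}\leq C\|U\|_{L^\infty}\|U\|_{H^N}$.
For a small fixed $\kappa>0$, the quantity
$\mathcal E=\|U\|_{H^N}^2-\kappa I$ is equivalent to $\|U\|_{H^N}^2$. Combining
the last inequality with \eqref{eq:HN} and Young's inequality, we find
\begin{equation}\label{eq:E}
\frac{d\mathcal E}{dt}+c\mathcal D
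\leq C\bigl(\|U\|_G+\|U\|_{A^1}^2\bigr)\mathcal E.
\end{equation}
Since $\gamma>1$ and $\frac32-7\theta>1$, the coefficient on the right has a
bounded time integral when $\mathcal B\leq1$. Gronwall's inequality gives
\eqref{eq:energy-goal}.

\subsection{The weighted estimate}

We first record an inequality for a general weight, which will be used again in
Section~\ref{sec:large}. Let $w(t,y)$ be bounded and Lipschitz, with
$|\partial_yw|\leq1$. Differentiate \eqref{eq:MHD} once and take the inner
product with $w^2\nabla U$. Integration by parts gives
\begin{align*}
&\frac12\frac d{dt}\|w\nabla U\|^2+\|w\nabla^2b\|^2
=\int w\,\partial_tw\,|\nabla U|^2-2\beta\int w\,\partial_yw\,\nabla u:\nabla b\\
&\qquad+\int w\,\partial_yw\,\bigl(-2\nabla b:\partial_y\nabla b
+u^n|\nabla U|^2-2b^n\nabla u:\nabla b+2\nabla u^n\cdot\nabla p\bigr)\\
&\qquad-\mathcal T_1^w(u,u,u)+\mathcal T_1^w(b,b,u)
-\mathcal T_1^w(u,b,b)+\mathcal T_1^w(b,u,b).
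\end{align*}
The pressure does not involve $\beta$, since
$\nabla p=(\mathrm{Id}-\PP)(b\cdot\nabla b-u\cdot\nabla u)$. Thus
$\|\nabla p\|\leq C\|U\|_{L^\infty}\|\nabla U\|$. With \eqref{eq:T-weight}, we
obtain
\begin{equation}\label{eq:weight}
\begin{aligned}
\frac d{dt}\|w\nabla U\|^2+\|w\nabla^2b\|^2
\leq{}&2\int w\,\partial_tw\,|\nabla U|^2
-4\beta\int w\,\partial_yw\,\nabla u:\nabla b+4\|\nabla b\|^2\\
&+C\|U\|_G\|w\nabla U\|^2+C\|U\|_{L^\infty}\|\nabla U\|\|w\nabla U\|.
\end{aligned}
\end{equation}
This inequality holds for all symmetric solutions, with no smallness assumption.

Take $w=y(1+\rho y^2)^{-1/2}$ with $\rho>0$. Then $|w'|\leq1$ and
$|(ww')'|\leq1$. In the term containing $\beta$, we move the derivative away
from $u$:
\begin{align*}
-4\beta\int ww'\nabla u:\nabla b
&=4\beta\int u\cdot\bigl(ww'\Delta b+(ww')'\partial_yb\bigr)\\
&\leq\|w\nabla^2b\|^2+\|\nabla b\|^2+C\beta^2\|u\|^2.
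\end{align*}
Let $W=\beta^{-1}\|w\nabla U\|$. From \eqref{eq:weight} and \eqref{eq:B},
\[
\frac{dW^2}{dt}\leq C\mathcal B^2\jb t^{-1+2\theta}+C\|\nabla b\|^2
+C\jb t^{-\gamma}W^2+C\jb t^{-\frac54+\frac92\theta}(W^2+\mathcal B^4).
\]
Both coefficients of $W^2$ are integrable, and
$\int_0^T\|\nabla b\|^2dt\leq C\varepsilon^2$. We apply Gronwall's inequality
and let $\rho\to0$. By monotone convergence,
\begin{equation}\label{eq:weighted-bound}
\beta^{-1}\|y\nabla U(t)\|\leq C(\varepsilon+\mathcal B)\jb t^\theta,
\qquad 0\leq t\leq T.
\end{equation}

\subsection{Oddness and the nonlinear terms}

Suppose that $K$ is odd in $y$ and $K,yK\in L^2$. For almost every $k$, the
function $\widehat K(k,\cdot)$ lies in $H^1(\R)$ and vanishes at $\ell=0$. As in
\cite{PZ}, the one-dimensional Hardy inequality gives
\begin{equation}\label{eq:Hardy}
\bigl\||\partial_y|^{-1}K\bigr\|=\|\widehat K/\ell\|
\leq2\|\partial_\ell\widehat K\|=2\|yK\|.
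\end{equation}
Together with \eqref{eq:radial}, this shows that
\begin{equation}\label{eq:Hardy-P}
\bigl\||\partial_y|^{-1}\PP g\bigr\|\leq\|g\|_{\dot H^{-1}}+2\|yg\|
\qquad\text{if }g_\sw+g_\ver\text{ is odd in }y.
\end{equation}
For a pair $V=(V_1,V_2)$ of vector fields, define
\[
\|V\|_Z=\|V\|_{\dot H^{-1}}+\beta^{-1}\bigl\||\partial_y|^{-1}V_1\bigr\|.
\]
By interpolation, $\|U_0\|_Z\leq C\varepsilon$. We shall prove the two bounds
\begin{align}
\|F\|_Z&\leq C\|U\|\|U\|_{L^\infty}+C\|U\|_G\,\beta^{-1}\|y\nabla U\|,
\label{eq:FZ}\\
\|F\|&\leq C\|U\|_G\|U\|_{H^1}.\label{eq:FL2}
\end{align}

Since $|\widehat F|\leq C|\xi||\widehat{U\otimes U}|$, the $\dot H^{-1}$ part of
\eqref{eq:FZ} is immediate. For the other part, let $f\in\{u,b\}$. The formulas
for $f\cdot\nabla f$ in cylindrical coordinates give
\begin{equation}\label{eq:splitting}
f\cdot\nabla f=(f\cdot\nabla f)_\rad+\partial_yK_0+K_1,
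\qquad K_0=f^n\Bigl(f_\sw+\frac12f_\ver\Bigr),
\end{equation}
where, for $n=3$,
\[
K_1=f^r\partial_rf^3\,e_3
+\Bigl(f^r\partial_rf^\varphi+\frac{f^rf^\varphi}r
-f^\varphi\partial_yf^3\Bigr)e_\varphi .
\]
For $n=2$ we have $K_1=f^1\partial_xf^2\,e_2$. By \eqref{eq:sym2} and
\eqref{eq:sym3}, $K_0$ is even and $K_1$ is odd in $y$, both for $f=u$ and for
$f=b$. Therefore \eqref{eq:radial} and \eqref{eq:Hardy} yield
\[
\bigl\||\partial_y|^{-1}\PP(f\cdot\nabla f)\bigr\|
\leq C\|f\|\|f\|_{L^\infty}+2\|yK_1\|.
\]
Since $|f^\varphi|/r\leq|\nabla_xf|$, we have
$|K_1|\leq C|f_\rad||\nabla f|+|f_\sw||\partial_yf|$. The swirl vanishes on the
axis, so at each fixed $y$,
\[
\sup_r|f^\varphi|^2\leq2\int_0^\infty|f^\varphi\partial_rf^\varphi|\,dr
\leq\int_0^\infty\Bigl(|\partial_rf^\varphi|^2
+\frac{|f^\varphi|^2}{r^2}\Bigr)r\,dr\leq C\|\nabla_xf\|_{L_x^2}^2.
\]
It follows from \eqref{eq:good} that
\[
\|yK_1\|\leq C\Bigl(\|f_\rad\|_{L^\infty}
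+\sup_y\|\partial_yf\|_{L_x^2}\Bigr)\|y\nabla f\|
\leq C\|f\|_G\|y\nabla f\|.
\]
This proves \eqref{eq:FZ}.

Since $F_2=\PP F_2$, it suffices for \eqref{eq:FL2} to estimate
$\PP(f\cdot\nabla g)$ with $f,g\in\{u,b\}$. We have $f_\sw\cdot\nabla g_\ver=0$,
and so
\[
f\cdot\nabla g=f_\rad\cdot\nabla g+f^n\partial_yg
+f_\sw\cdot\nabla g_\rad+f_\sw\cdot\nabla g_\sw .
\]
The first three terms are bounded in $L^2$ by $C\|U\|_G\|U\|_{H^1}$, by
\eqref{eq:good}. The last is the centrifugal term
$-r^{-1}f^\varphi g^\varphi e_r$. It is radial, and it is the divergence of
$f_\sw\otimes g_\sw$. By \eqref{eq:radial},
\[
\|\PP(f_\sw\cdot\nabla g_\sw)\|\leq\|\partial_y(f_\sw\otimes g_\sw)\|
\leq C\|U\|_G\|U\|.
\]
This proves \eqref{eq:FL2}.

We now insert \eqref{eq:B} and \eqref{eq:weighted-bound}. The two terms in
\eqref{eq:FZ} decay with the exponents $\frac54-\frac72\theta$ and
$\gamma-\theta$, and both exceed $1$. The exponent in \eqref{eq:FL2} is
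$\gamma+\frac12-2\theta\geq\frac32-\theta$. Hence
\begin{equation}\label{eq:forcing}
\int_0^T\|F(t)\|_Z\,dt\leq C(\varepsilon+\mathcal B^2),\qquad
\|F(t)\|\leq C\mathcal B^2\jb t^{-\frac32+\theta}.
\end{equation}

\subsection{Decay and closure of the bootstrap}

At the frequency $\xi$, the linear part of \eqref{eq:F} has the solution
operator $E(t)$ below. We also introduce its limit $E_\infty(t)$ for large
$\beta$:
\[
E(t)=\exp\left[t\begin{pmatrix}0&i\beta\ell\\
i\beta\ell&-|\xi|^2\end{pmatrix}\right],\qquad
E_\infty(t)=e^{-\frac t2|\xi|^2}
\begin{pmatrix}\cos\beta\ell t&i\sin\beta\ell t\\
i\sin\beta\ell t&\cos\beta\ell t\end{pmatrix}.
\]
Both are contractions. For $V=(V_1,V_2)\in\mathbb C^n\times\mathbb C^n$ and
$\ell\ne0$, put
\[
d=\min\Bigl\{|\xi|^2,\frac{\ell^2}{|\xi|^2}\Bigr\}\leq1,\qquad
\sigma[V]=\frac{|V|}{|\xi|}+\frac{|V_1|}{\beta|\ell|}.
\]

\begin{proposition}\label{prop:linear}
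For all $\beta\geq1$ and $t\geq0$,
\begin{align}
|E(t)V|&\leq Ce^{-cdt}|V|,\label{eq:lin1}\\
|E(t)V|&\leq C\jb\xi\jb t^{-\frac12}e^{-cdt}\sigma[V],\label{eq:lin2}\\
|E(t)-E_\infty(t)|&\leq C\min\Bigl\{1,\frac{|\xi|^2}{\beta|\ell|}\Bigr\}.
\label{eq:lin3}
\end{align}
\end{proposition}

The proof is postponed to Subsection~\ref{subsec:linear}. Fix $t\leq T$ and set
$\Lambda=\jb t^\theta$. In Duhamel's formula we use \eqref{eq:lin2} for the data
and for $s\leq t/2$, and \eqref{eq:lin1} for $s\geq t/2$. For
$|\xi|\leq\Lambda$, this gives
\begin{equation}\label{eq:Duhamel}
|\widehat U(t)|\leq C\Lambda\jb t^{-\frac12}e^{-cdt/2}\zeta
+C\int_{t/2}^te^{-cd(t-s)}|\widehat F(s)|\,ds,
\end{equation}
where $\zeta=\sigma[\widehat U_0]+\int_0^{t/2}\sigma[\widehat F(s)]\,ds$. By
\eqref{eq:forcing}, $\|\zeta\|_{L^2_\xi}\leq C(\varepsilon+\mathcal B^2)$.

Let $\Gamma=\{\xi:|\xi|^2<|\ell|\}$, which is a subset of the unit ball. Let
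$\|\cdot\|_{G'}$ be defined like $\|\cdot\|_G$, but with $\Gamma$ removed from
the first integral. Then
\begin{equation}\label{eq:G-split}
\|f\|_G\leq\|f\|_{G'}+C\int_\Gamma|\widehat f|\,d\xi.
\end{equation}
To each of the following norms we attach two exponents:
\[
\begin{array}{c|ccc}
Y&H^j&A^j&G'\\ \hline
q&j&\frac32+j&\frac52\\[2pt]
\alpha&0&\frac14&\frac34
\end{array}
\qquad(j=0,1).
\]
We claim that, for $\tau\geq0$,
\begin{equation}\label{eq:kernel}
|\widehat f|\leq\mathbf 1_{|\xi|\leq\Lambda}\,e^{-cd\tau}g
\quad\Longrightarrow\quad
\|f\|_Y\leq C\Lambda^q\jb\tau^{-\alpha}\|g\|_{L^2_\xi}.
\end{equation}
This is clear for $H^j$. On the ball $|\xi|\leq\Lambda$ we have
$d\geq\ell^2/\Lambda^2$, and
\[
\int_{-\Lambda}^\Lambda e^{-c\ell^2\tau/\Lambda^2}d\ell
\leq C\Lambda\jb\tau^{-\frac12},\qquad
\int_{-\Lambda}^\Lambda\ell^2e^{-c\ell^2\tau/\Lambda^2}d\ell
\leq C\Lambda^3\jb\tau^{-\frac32}.
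\]
The first integral and the Cauchy--Schwarz inequality prove the claim for $A^j$,
since $n\leq3$. The second integral bounds the second part of $G'$. Outside
$\Gamma$ we have $|\ell|/|\xi|=\sqrt d$, and
$\sqrt d\,e^{-cd\tau/2}\leq C\jb\tau^{-1/2}$. The bound for the first part of
$G'$ therefore follows from the one for $A^1$.

We apply \eqref{eq:kernel} to \eqref{eq:Duhamel}. Since $\alpha<1$, the part of
$U(t)$ with $|\xi|\leq\Lambda$ has $Y$ norm at most
\begin{align*}
&C\Lambda^{q+1}\jb t^{-\frac12-\alpha}(\varepsilon+\mathcal B^2)
+C\mathcal B^2\Lambda^q\int_{t/2}^t\jb{t-s}^{-\alpha}\jb s^{-\frac32+\theta}ds\\
&\qquad\leq C\Lambda^{q+1}\jb t^{-\frac12-\alpha}(\varepsilon+\mathcal B^2).
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{eq:energy-goal}, the part with
$|\xi|>\Lambda$ has $Y$ norm at most
$C\Lambda^{q-N}\varepsilon=C\Lambda^{q+1}\jb t^{-5/4}\varepsilon$. The last
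equality is the reason for the choice of $\theta$. Consequently,
\begin{equation}\label{eq:Y-decay}
\|U(t)\|_Y\leq C(\varepsilon+\mathcal B^2)\jb t^{-\frac12-\alpha+(q+1)\theta}.
\end{equation}
For $H^j$ and $A^j$, these are the rates in \eqref{eq:B}. For $G'$ the exponent
is $\frac54-\frac72\theta\geq\gamma$.

It remains to estimate the last term in \eqref{eq:G-split}. On $\Gamma$ we have
$d=|\xi|^2$. By \eqref{eq:lin1} and the inequalities of H\"older and
Hausdorff--Young,
\begin{align*}
\int_\Gamma|\widehat U(t)|\,d\xi
&\leq C\bigl\||\xi|^{\frac43}e^{-c|\xi|^2t}\bigr\|_{L^2(\Gamma)}
\|U_0\|_{\dot H^{-4/3}}\\
&\quad+C\int_0^t\bigl\||\xi|e^{-c|\xi|^2(t-s)}\bigr\|_{L^{3/2}(\Gamma)}
\|U(s)\|_{L^3}^2\,ds.
\end{align*}
The two kernels decay with the exponents $\frac23+\frac n4$ and
$\frac12+\frac n3$, which are both at least $\frac76$. Also
\[
\|U(s)\|_{L^3}^2\leq\|U(s)\|^{\frac43}\|U(s)\|_{L^\infty}^{\frac23}
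\leq C\mathcal B^2\jb s^{-\gamma}.
\]
Since $1<\gamma\leq\frac76$, we conclude that
$\int_\Gamma|\widehat U(t)|\,d\xi\leq C(\varepsilon+\mathcal B^2)\jb t^{-\gamma}$.
With \eqref{eq:Y-decay}, this proves \eqref{eq:decay-goal}, and hence
Theorem~\ref{thm:small}.

\subsection{Proof of the linear estimates}\label{subsec:linear}

Write $a=|\xi|^2$, $L=\beta\ell$ and $\omega=(L^2-a^2/4)^{1/2}$, which may be
imaginary. With $\Phi=e^{-at/2}\omega^{-1}\sin\omega t$,
\begin{equation}\label{eq:explicit}
E(t)=\begin{pmatrix}\Phi'+a\Phi&iL\Phi\\ iL\Phi&\Phi'\end{pmatrix}
=e^{-\frac{at}2}\cos\omega t\,\mathrm{Id}
+\Phi\begin{pmatrix}a/2&iL\\ iL&-a/2\end{pmatrix}.
\end{equation}
For $t\leq1$, \eqref{eq:lin2} follows from
$|E(t)V|\leq|V|\leq|\xi|\sigma[V]$ and $d\leq1$. So we need to prove
\eqref{eq:lin2} only for $t\geq1$.

Suppose first that $|L|\geq a/4$. If $|L|\geq a$, then $\omega$ is real and
$\omega\geq|L|/2$, so $|E(t)|\leq Ce^{-at/2}$. If $a/4\leq|L|\leq a$, then
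$|\operatorname{Im}\omega|\leq\sqrt3a/4$, and
$|E(t)|\leq C(1+at)e^{-(2-\sqrt3)at/4}$. In both cases $|E(t)|\leq Ce^{-cat}$.
Since $a\geq d$, this gives \eqref{eq:lin1}. It also gives \eqref{eq:lin2},
because $|V|\leq\sqrt a\,\sigma[V]$ and $\sqrt a\,e^{-cat/2}\leq Ct^{-1/2}$.

Suppose next that $|L|\leq a/4$, and set $\mu=L^2/a$. Then $d\leq\mu\leq a/16$.
The eigenvalues are $-\lambda_1$ and $-\lambda_2$, where
\[
\frac a2\leq\lambda_2\leq a,\qquad
\mu\leq\lambda_1=\frac{L^2}{\lambda_2}\leq2\mu,\qquad
\lambda_2-\lambda_1\geq\frac{\sqrt3}2a .
\]
Since $\Phi=(e^{-\lambda_1t}-e^{-\lambda_2t})/(\lambda_2-\lambda_1)$, we have
$|\Phi|\leq Ca^{-1}e^{-\mu t}$ and
$|\Phi'|\leq C\mu a^{-1}e^{-\mu t}+Ce^{-at/2}$. Hence
\[
|E(t)V|\leq Ce^{-\mu t}\Bigl(|V_1|+\frac{|L|}a|V_2|\Bigr)+Ce^{-\frac{at}2}|V_2|,
\]
which implies \eqref{eq:lin1}. We now use
$|V_1|\leq|L|\sigma[V]=|\xi|\sqrt\mu\,\sigma[V]$ and $|V_2|\leq|\xi|\sigma[V]$
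to obtain
\[
|E(t)V|\leq C\bigl(\jb\xi\sqrt\mu\,e^{-\mu t}+\sqrt a\,e^{-\frac{at}2}\bigr)\sigma[V].
\]
This gives \eqref{eq:lin2} for $t\geq1$.

Finally, \eqref{eq:lin3} is trivial for $|L|\leq a$. For $|L|\geq a$, we have
$0\leq|L|-\omega\leq a^2/(4|L|)$, and \eqref{eq:explicit} gives
\[
|E(t)-E_\infty(t)|\leq C\frac a{|L|}(1+at)e^{-\frac{at}2}\leq C\frac a{|L|}.
\]
Proposition~\ref{prop:linear} is proved.

\section{Global existence for large data}\label{sec:large}

We now prove Theorem~\ref{thm:large}. On a fixed time interval, a strong field
separates the two Alfv\'en waves, and the solution stays close to a linear one.
Diffusion then makes the waves small. The main point is that they also become
small in the weighted and low-frequency parts of \eqref{eq:X}.

Fix $T\geq1$. In this section, $C_T$ denotes constants that depend only on $T$,
$M$ and $N$. The symbol $o(1)$ denotes quantities that tend to zero as
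$\beta\to\infty$, uniformly for times in $[0,T]$ and for symmetric data
satisfying \eqref{eq:large-data}.

\subsection{Separation of the Alfv\'en waves}

For a pair $U=(u,b)$, introduce the Els\"asser fields $z^\pm=u\pm b$ and the
tensor $Q(U)=z^+\otimes z^-$. Then
\begin{equation}\label{eq:Elsasser}
b\cdot\nabla b-u\cdot\nabla u=-\frac12(z^-\cdot\nabla z^++z^+\cdot\nabla z^-),
\qquad F_1\pm F_2=-\PP(z^\mp\cdot\nabla z^\pm).
\end{equation}
In particular, $|\widehat F|\leq C|\xi||\widehat{Q(U)}|$. Let
$\widehat U_L=E(t)\widehat U_0$ and $\widehat U_\infty=E_\infty(t)\widehat U_0$.
Both $U_L$ and $U_\infty$ have $H^{N+1}$ norm at most $M$. The Els\"asser fields
of $U_\infty$ are
\[
z_\infty^\pm(t,x,y)=\bigl(e^{\frac t2\Delta}z_0^\pm\bigr)(x,y\pm\beta t).
\]

The weight on the data gives
$\sup_\ell\|\widehat U_0(\cdot,\ell)\|_{L^2_k}^2\leq C\|U_0\|\|yU_0\|\leq CM^2$.
Splitting at $|\ell|=\beta^{-2/3}$, we obtain
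\begin{equation}\label{eq:split}
\Bigl\|\min\Bigl\{1,\frac{\jb\xi^2}{\beta|\ell|}\Bigr\}\widehat U_0\Bigr\|
\leq CM\beta^{-\frac13}.
\end{equation}
By \eqref{eq:lin3}, it follows that $\|U_L-U_\infty\|=o(1)$.

The two waves $z_\infty^\pm$ have little overlap. Indeed,
\[
\|(y\pm\beta t)z_\infty^\pm\|=\|ye^{\frac t2\Delta}z_0^\pm\|
\leq\|yz_0^\pm\|+C\sqrt t\,\|z_0^\pm\|\leq C_T .
\]
Since $2\beta t\leq|y+\beta t|+|y-\beta t|$, the Cauchy--Schwarz inequality
gives
\[
\|Q(U_\infty(t))\|_{L^1}\leq C_T\min\{1,(\beta t)^{-1}\}.
\]
Suppose that a pair $V(t)$ satisfies $\|V\|_{H^2}\leq C_T$ and
$\|V-U_\infty\|=o(1)$ on $[0,T]$. Then
$\|Q(V)-Q(U_\infty)\|_{L^1}=o(1)$ and $\|Q(V)\|_{H^2}\leq C_T$. Using
$\|Q\|_{H^1}\leq C\|Q\|_{L^1}^{1/4}\|Q\|_{H^2}^{3/4}$, we conclude that
\begin{equation}\label{eq:overlap}
\int_0^T\bigl(\|Q(V)\|_{L^1}+\|Q(V)\|_{H^1}\bigr)dt=o(1).
\end{equation}
This applies in particular to $V=U_L$.

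We next compare $U$ with $U_L$. Let $v^\pm=z^\pm-z_L^\pm$, so that
\[
z^\mp\cdot\nabla z^\pm=z^\mp\cdot\nabla v^\pm+v^\mp\cdot\nabla z_L^\pm
+z_L^\mp\cdot\nabla z_L^\pm .
\]
The first term is orthogonal to $v^\pm$, and the linear part of \eqref{eq:F} is
dissipative. By \eqref{eq:Elsasser},
\[
\frac d{dt}\|U-U_L\|\leq C\|\nabla U_L\|_{L^\infty}\|U-U_L\|+C\|Q(U_L)\|_{H^1}.
\]
Gronwall's inequality and \eqref{eq:overlap} give $\|U-U_\infty\|=o(1)$ for all
$t\leq T$ in the interval of existence.

As long as $\|U\|_{H^N}\leq M+1$ and $t\leq T$, the bound \eqref{eq:local} gives
$\|U\|_{H^{N+1}}\leq C_T$. Interpolation then yields
\begin{equation}\label{eq:close}
\|U(t)-U_\infty(t)\|_{H^N}=o(1).
\end{equation}
For large $\beta$, this improves the assumed bound to
$\|U\|_{H^N}\leq M+\frac12$. By continuity, the solution exists on $[0,T]$ and
satisfies \eqref{eq:close} there. In particular, \eqref{eq:overlap} holds for
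$V=U$.

We also need to know that little of the solution travels faster than $\beta$.
In \eqref{eq:weight}, take
\[
w=\min\{(|y|-\beta t)_+,\rho^{-1}\},\qquad\rho>0.
\]
Then $w\geq0$ and $\partial_tw=-\beta|\partial_yw|$ almost everywhere. Since
$2|\nabla u:\nabla b|\leq|\nabla U|^2$, the sum of the first two terms on the
right of \eqref{eq:weight} is nonpositive. The remaining terms do not contain
$\beta$, and $\|U\|_G\leq C(M+1)$. Applying Gronwall's inequality and letting
$\rho\to0$, we obtain
\begin{equation}\label{eq:cone}
\|(|y|-\beta t)_+\nabla U(t)\|\leq C_T,\qquad0\leq t\leq T.
\end{equation}

\subsection{Smallness at a later time and closure of the argument}

We claim that
\begin{equation}\label{eq:entry}
\|U(T)\|_{X_\beta}\leq CMT^{-\frac1{12}}+o(1),
\end{equation}
where $C$ does not depend on $T$. We treat the four terms of \eqref{eq:X} in
turn.

The matrix $e^{t|\xi|^2/2}E_\infty(t)$ is unitary, and
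$\|U_0\|_{\dot H^{-3/2}}\leq M$. Therefore
\begin{equation}\label{eq:heat}
\|U_\infty(t)\|_{H^N}\leq CMt^{-\frac34},\qquad
\|\nabla U_\infty(t)\|\leq CMt^{-\frac54},\qquad t\geq1.
\end{equation}
With \eqref{eq:close}, this gives $\|U(T)\|_{H^N}\leq CMT^{-3/4}+o(1)$.

For the second term, we use
$\|Q\|_{\dot H^{-1/2}}\leq C(\|Q\|_{L^1}+\|Q\|)$. Duhamel's formula and
\eqref{eq:overlap} give
\[
\|U(T)\|_{\dot H^{-3/2}}\leq M+C\int_0^T\|Q(U)\|_{\dot H^{-1/2}}\,dt\leq M+o(1).
\]
By interpolation,
\[
\|U(T)\|_{\dot H^{-4/3}}\leq\|U(T)\|_{\dot H^{-3/2}}^{\frac89}\|U(T)\|^{\frac19}
\leq CMT^{-\frac1{12}}+o(1).
\]

For the third term, write $|y|\leq\beta T+(|y|-\beta T)_+$. By \eqref{eq:close},
\eqref{eq:cone} and \eqref{eq:heat},
\[
\beta^{-1}\|y\nabla U(T)\|\leq T\|\nabla U(T)\|+C_T\beta^{-1}
\leq CMT^{-\frac14}+o(1).
\]

For the last term, we divide the Fourier transform of the velocity equation by
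$\beta\ell$ and integrate in time:
\begin{equation}\label{eq:last}
\beta^{-1}\bigl\||\partial_y|^{-1}u(T)\bigr\|
\leq\beta^{-1}\bigl\||\partial_y|^{-1}u_0\bigr\|
+\Bigl\|\int_0^Tb\,dt\Bigr\|
+\beta^{-1}\int_0^T\bigl\||\partial_y|^{-1}F_1\bigr\|\,dt .
\end{equation}
The first term on the right is at most $CM/\beta$, by \eqref{eq:Hardy-P}. In the
second we may replace $b$ by $b_\infty$, with an error $o(1)$. Since
\[
\Bigl|\int_0^Te^{(\pm i\beta\ell-|\xi|^2/2)t}\,dt\Bigr|
\leq\min\Bigl\{T,\frac2{\beta|\ell|}\Bigr\},
\]
this term is $o(1)$ by \eqref{eq:split}.

To estimate the third term, let $g=b\cdot\nabla b-u\cdot\nabla u$, so that
$F_1=\PP g$. By \eqref{eq:splitting}, $g_\sw+g_\ver$ is odd in $y$. Moreover,
$|g|\leq C|U||\nabla U|$, and \eqref{eq:Elsasser} gives
$\|g\|_{\dot H^{-1}}+\|g\|\leq C\|Q(U)\|_{H^1}$. Thus \eqref{eq:Hardy-P} and
\eqref{eq:cone} imply
\begin{align*}
\beta^{-1}\bigl\||\partial_y|^{-1}F_1\bigr\|
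&\leq\beta^{-1}\|g\|_{\dot H^{-1}}+2t\|g\|
+C\beta^{-1}\|U\|_{L^\infty}\|(|y|-\beta t)_+\nabla U\|\\
&\leq C_T\|Q(U)\|_{H^1}+C_T\beta^{-1}.
\end{align*}
The time integral of the right-hand side is $o(1)$, by \eqref{eq:overlap}. So
the left-hand side of \eqref{eq:last} is $o(1)$, and \eqref{eq:entry} is proved.

We can now conclude. Decrease $\varepsilon_N$, if necessary, so that
$C_N\varepsilon_N^2\leq1$, and let $0<\delta\leq\varepsilon_N$. First choose
$T=T(M,N,\delta)\geq1$ so that $CMT^{-1/12}\leq\delta/2$ in \eqref{eq:entry}.
Then choose $\beta$ so large that the solution exists on $[0,T]$, satisfies
$\|U\|_{H^N}\leq M+1$ there, and obeys $\|U(T)\|_{X_\beta}\leq\delta$. The
required size of $\beta$ depends only on $M$, $N$ and $\delta$.

Theorem~\ref{thm:small}, applied with initial time $T$, continues the solution
for all time. By \eqref{eq:local}, it remains in $H^{N+1}$. The choice
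$\delta=\varepsilon_N$ defines $\beta_0$ and gives $\|U(t)\|_{H^N}\leq M+1$ for
all $t$. It also gives \eqref{eq:decay}, since $\jb t\leq\jb T\jb{t-T}$ for
$t\geq T$ and $U$ is bounded in $H^N$ on $[0,T]$.

For general $\delta$, \eqref{eq:small-energy} and \eqref{eq:heat} show that
$\|U(t)-U_\infty(t)\|_{H^N}\leq C\delta$ for $t\geq T$. On $[0,T]$ we have
\eqref{eq:close}. Since $\delta$ is arbitrary, \eqref{eq:limit} follows, and the
proof of Theorem~\ref{thm:large} is complete.

\begin{proof}[Proof of Corollary~\ref{cor:half}]
Continue the data to $y<0$ with the parities \eqref{eq:sym2}. The resulting
fields are divergence free and belong to $C_c^\infty(\R^2)$. They have mean
zero, so \eqref{eq:large-data} holds for some $M$. For large $\beta$,
Theorem~\ref{thm:large} provides a global symmetric solution, which is smooth by
\eqref{eq:local}. Since $u^2$ and $b^1$ are odd, they vanish on $y=0$. The
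restriction to $\R^2_+$ therefore has all the stated properties.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BSS}
C. Bardos, C. Sulem and P.-L. Sulem,
Longtime dynamics of a conductive fluid in the presence of a strong magnetic field,
\textit{Trans. Amer. Math. Soc.} \textbf{305} (1988), 175--191.

\bibitem{CL}
Y. Cai and Z. Lei,
Global well-posedness of the incompressible magnetohydrodynamics,
\textit{Arch. Ration. Mech. Anal.} \textbf{228} (2018), 969--993.

\bibitem{CWY}
C. Cao, J. Wu and B. Yuan,
The 2D incompressible magnetohydrodynamics equations with only magnetic diffusion,
\textit{SIAM J. Math. Anal.} \textbf{46} (2014), 588--602.

\bibitem{CDGG}
J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier,
\textit{Mathematical geophysics}, Oxford University Press, Oxford, 2006.

\bibitem{CZZ}
W. Chen, Z. Zhang and J. Zhou,
Global well-posedness for the 3-D MHD equations with partial diffusion in the periodic domain,
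\textit{Sci. China Math.} \textbf{65} (2022), 309--318.

\bibitem{CJ}
K. Choi and I.-J. Jeong,
On vortex stretching for anti-parallel axisymmetric flows,
arXiv:2110.09079 (2021).

\bibitem{Has}
Z. Hassainia,
On the global well-posedness of the 3D axisymmetric resistive MHD equations,
arXiv:2101.02410 (2021).

\bibitem{HXY}
L.-B. He, L. Xu and P. Yu,
On global dynamics of three dimensional magnetohydrodynamics: nonlinear stability of Alfv\'en waves,
\textit{Ann. PDE} \textbf{4} (2018), Paper No. 5.

\bibitem{JW}
R. Ji and J. Wu,
The resistive magnetohydrodynamic equation near an equilibrium,
\textit{J. Differential Equations} \textbf{268} (2020), 1854--1871.

\bibitem{JJ}
F. Jiang and S. Jiang,
On magnetic inhibition theory in 3D non-resistive magnetohydrodynamic fluids: global existence of large solutions,
\textit{Arch. Ration. Mech. Anal.} \textbf{247} (2023), Paper No. 96.

\bibitem{JXY}
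Q. Jiu, Y. Xie and Z. Yan,
Global regularity for non-resistive or non-viscous MHD system on the torus,
arXiv:2602.04293 (2026).

\bibitem{Lei}
Z. Lei,
On axially symmetric incompressible magnetohydrodynamics in three dimensions,
\textit{J. Differential Equations} \textbf{259} (2015), 3202--3215.

\bibitem{LH}
G. Luo and T. Y. Hou,
Potentially singular solutions of the 3D axisymmetric Euler equations,
\textit{Proc. Natl. Acad. Sci. USA} \textbf{111} (2014), 12968--12973.

\bibitem{MB}
A. J. Majda and A. L. Bertozzi,
\textit{Vorticity and incompressible flow}, Cambridge University Press, Cambridge, 2002.

\bibitem{PZ}
M. Paicu and N. Zhu,
Stability for the Navier--Stokes and incompressible porous media equations with only vertical dissipation on $\R^2$,
arXiv:2611.23937 (2026).

\bibitem{RWXZ}
X. Ren, J. Wu, Z. Xiang and Z. Zhang,
Global existence and decay of smooth solution for the 2-D MHD equations without magnetic diffusion,
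\textit{J. Funct. Anal.} \textbf{267} (2014), 503--541.

\bibitem{SK}
Y. Shizuta and S. Kawashima,
Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation,
\textit{Hokkaido Math. J.} \textbf{14} (1985), 249--275.

\bibitem{WZ17}
D. Wei and Z. Zhang,
Global well-posedness of the MHD equations in a homogeneous magnetic field,
\textit{Anal. PDE} \textbf{10} (2017), 1361--1406.

\bibitem{WZ20}
D. Wei and Z. Zhang,
Global well-posedness for the 2-D MHD equations with magnetic diffusion,
\textit{Commun. Math. Res.} \textbf{36} (2020), 377--389.

\bibitem{WYZZ}
J. Wu, M. Yan, N. Zhu and Y. Zhu,
Stability of 2D MHD with only horizontal dissipation near a background magnetic field on $\R^2$,
arXiv:2610.28308 (2026).

\bibitem{Zhai}
X. Zhai,
Stability for the 2D incompressible MHD equations with only magnetic diffusion,
arXiv:2307.12197 (2023).

\bibitem{Zhang}
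T. Zhang,
Global solutions to the 2D viscous, non-resistive MHD system with large background magnetic field,
\textit{J. Differential Equations} \textbf{260} (2016), 5450--5480.

\bibitem{ZZ}
Y. Zhou and Y. Zhu,
Global classical solutions of 2D MHD system with only magnetic diffusion on periodic domain,
\textit{J. Math. Phys.} \textbf{59} (2018), 081505.

\end{thebibliography}
\end{document}
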